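# Hyperbolic scattering in the planar three-body problem need not be dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Montgomery asked whether a scattered beam in the Newtonian $N$-body problem has a dense image. We show that the answer is no in general. For an open set of masses, the planar three-body problem has an open set of pairs of limit shapes that no bi-hyperbolic solution connects.

## 1. Introduction

Fix the centre of mass at the origin and let $\|\cdot\|$ be the mass norm. A solution of the Newtonian $N$-body problem is *bi-hyperbolic* if $\dot x(t)\to\pm a^\pm$ as $t\to\pm\infty$, where $a^\pm$ are collision-free configurations. Its energy $H$ satisfies $\|a^\pm\|^2=2H$.

The unit vectors $a^\pm/\|a^\pm\|$ are the *limit shapes* of the solution, and are said to be *related by scattering*. As in the works cited below, shapes are not taken modulo rotation. By scaling, the relation does not depend on $H>0$.

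For two bodies, each incoming shape is related to a dense set of outgoing shapes. Whether this persists for more bodies is the fourth of Montgomery's four open questions [12]: *does a scattered beam have a dense image?* Maderna and Venturelli [9] note that, even for the planar three-body problem, it is not known whether any pair of shapes is excluded. They also ask whether the related pairs are dense.

The best previous results are all existence results.

- Every collision-free shape is the limit shape of a hyperbolic half-orbit from any initial configuration (Maderna–Venturelli [8]; see also Polimeni–Terracini [13]).
- A generic incoming shape is related to a set with nonempty interior (Duignan–Moeckel–Montgomery–Yu [4]).
- In the regularized isosceles problem, for a large range of masses, an incoming shape is related to essentially all isosceles shapes (Moeckel [11], using numerical work of Simó).
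- For planar strong-force potentials $r^{-\alpha}$, $\alpha\ge2$, every pair is related (Lie–Yu [7], November 2026). That paper describes the Newtonian case as largely open.

We prove that the Newtonian problem has an obstruction.

**Theorem 1.** *For every sufficiently small $\Delta>0$ there is $\epsilon_0>0$ with the following property. Consider the planar Newtonian three-body problem with masses*
$$1,\quad \epsilon(1+\Delta'),\quad \epsilon(1-\Delta'),\qquad 0<\epsilon<\epsilon_0,\quad|\Delta'-\Delta|<\epsilon_0 .$$
*There are nonempty open sets $O_-,O_+$ of collision-free shapes such that no shape in $O_-$ is related by scattering to a shape in $O_+$. This remains true if solutions are continued through binary collisions by Levi-Civita regularization.*

So the scattering relation is not dense, and no beam coming from $O_-$ has a dense image. We make no claim about other masses or about the spatial problem.

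**Method.** Da Luz and Maderna [3] proved that there is no entire free time minimizer. They control the ends of such an orbit with the monotone function $\dot I I^{-1/4}$, where $I=\|x\|^2$. They then apply the Kepler rescaling and obtain a limit curve that cannot exist.

We similarly rescale a sequence of hypothetical scattering orbits with $\epsilon\to0$, and use their monotone function for one estimate in Section 6.3. These orbits are not minimizers, so Marchal's theorem, which gives the contradiction in [3], is replaced by a direct study of the limits. The limits are the collision chains of Poincaré's second species solutions (see [1, 2]) and the linear billiards of [5]. We also use the coordinates of Levi-Civita [6] and McGehee [10], and a form of Lambert's theorem, which we prove.

We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for two-sided bounds, and $A\sim B$ for $A=(1+o(1))B$.

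## 2. Reduction to three limit problems

### Coordinates

Let the masses be $1,\epsilon m_1,\epsilon m_2$ with $m_1=1+\Delta$ and $m_2=1-\Delta$. Let $q_j\in\mathbb C$ be the position of light body $j$ relative to the heavy body. Define $x=(x_1,x_2)$ by
$$q_j=x_j+\tfrac12\big(\sqrt{1+2\epsilon}-1\big)(m_1x_1+m_2x_2).$$
The Lagrangian divided by $\epsilon$ is $\frac12\|\dot x\|^2+U_\epsilon(x)$, where
$$\|x\|^2=m_1|x_1|^2+m_2|x_2|^2,\qquad U_\epsilon=\frac{m_1}{|q_1|}+\frac{m_2}{|q_2|}+\frac{\epsilon m_1m_2}{|x_1-x_2|}.$$
The energy is $H=\frac12\|\dot x\|^2-U_\epsilon$, and $\ddot I=4H+2U_\epsilon$.

### Limit objects

A *chain* is a continuous curve in $\mathbb C^2\setminus\{0\}$ with the following properties.

- The times at which $x_1=x_2$, called *encounters*, are locally finite.
- Between encounters each $x_j$ solves $\ddot x_j=-x_j/|x_j|^3$, regularized at the origin.
- At an encounter, $m_1\dot x_1+m_2\dot x_2$ and $|\dot x_1-\dot x_2|\neq0$ are conserved.

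Let $h_j$ be the Kepler energies. Along a chain, $H=m_1h_1+m_2h_2$ is constant, $I$ is $C^1$, and $\ddot I=4H+2U_0$. All our chains have $H\ge0$, so $I$ is strictly convex.

A chain has *incoming data* $(k_j,\alpha_j)$, with $k_j\ge0$, if near $t=-\infty$ it has no encounters, $h_j=k_j^2$, and $x_j/|x_j|\to e^{2i\alpha_j}$. *Outgoing data* are defined in the same way at $+\infty$.

A *billiard trajectory* is a polygonal line in $\mathbb C^2\setminus\{0\}$ traversed at constant speed. Each vertex lies on one of the planes $\{x_1=0\}$, $\{x_2=0\}$, $\{x_1=x_2\}$, and the jump of velocity there is orthogonal to that plane.

### The excluded shapes

We fix a large absolute constant $K$ and then take $\Delta$ small. Put $\omega=\Delta^{3/5}$. Choose positive parameters with
$$\varphi_-=K\omega,\qquad \omega^2<\varphi_+^2-\varphi_-^2<2\omega^2,\qquad 0<\theta<\Delta^9,\qquad \Delta^{11/10}<\eta<2\Delta^{11/10}.\tag{1}$$
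Define
$$\alpha_1^-=-\tfrac{m_2}2\varphi_-,\quad \alpha_2^-=\tfrac{m_1}2\varphi_-,\quad \alpha_1^+=-\theta-\tfrac{m_2}2\varphi_+,\quad\alpha_2^+=-\theta+\tfrac{m_1}2\varphi_+,\tag{2}$$
$$k_1^-=2,\quad k_2^-=1,\quad k_1^+=\sqrt{4+m_2\eta/2},\quad k_2^+=\sqrt{1-m_1\eta/2},$$
and set $a_j^\pm=\sqrt2\,k_j^\pm e^{2i\alpha_j^\pm}$.

Both $a^\pm$ are collision-free, and $\|a^+\|=\|a^-\|$. As $(\varphi_+,\theta,\eta)$ varies, $a^+$ fills an open subset of this three-sphere.

A very close passage by triple collision changes the angle $\psi$ between the light bodies. The change is governed by
$$\frac{d\psi}{dL}=-F(\psi),\qquad F(\psi)=\frac{d}{d\psi}\Big(\frac1{2\sin(\psi/2)}-\cos\psi\Big)=\sin\psi\Big(1-\frac1{8\sin^3(\psi/2)}\Big).\tag{3}$$
The derivative of $F$ is positive on $(0,\pi/2]$, and $F(\pi/3)=0$. Let $\Phi_L$ be the induced flow on $\varphi=\psi/2\in(0,\pi/6]$, and put $\Phi_\infty\equiv\pi/6$.

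**Proposition 2.** *Let $\epsilon_n\to0$ and $\Delta_n\to\Delta$. Let $x^n$ be bi-hyperbolic solutions for these masses, with $a_n^\pm\to a^\pm$. Then one of the following exists:*

1. *a billiard trajectory with finitely many vertices, initial velocity $-a^-$ and final velocity $a^+$;*
2. *a chain on $\mathbb R$ with incoming and outgoing data $(k_j^\mp,\alpha_j^\mp)$;*
3. *a chain on $\mathbb R$ whose data have all $k_j=0$ and angles given by (2) with $\Phi_L(\varphi_\pm)$ in place of $\varphi_\pm$, for some $L\in[0,\infty]$.*

**Proposition 3.** *Alternative 2 is impossible.*

**Proposition 4.** *Suppose, in place of (1), that*
$$0<\theta<\Delta^9,\qquad K\omega\le\varphi_-\le\varphi_+\le\pi/6,\qquad \cos\varphi_--\cos\varphi_+\le\omega^2.\tag{4}$$
*Then no chain on $\mathbb R$ has data with all $k_j=0$ and the angles (2).*

**Proof of Theorem 1 from these propositions.** The parameters (1) satisfy (4). The flow $\Phi_L$ preserves order and moves points monotonically towards $\pi/6$. Along it,
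$$\frac{d}{dL}\cos\varphi=\sin^2\varphi\cos\varphi-\tfrac18\cot\varphi ,$$
which is increasing in $\varphi\in(0,\pi/6]$. Hence the flow preserves (4), and alternative 3 is impossible.

Next we show that alternative 1 holds only for a meagre set of $a^+$. A trajectory without vertices has $a^+=-a^-$. Otherwise fix the sequence $P_1,\dots,P_l$ of planes containing its vertices. Let $\mathcal K$ be the closed set of $a$ on the sphere $\|a\|=\|a^-\|$ such that
$$-\langle a^-,b_1\rangle+\|a^-\|\sum_{j<l}\|b_{j+1}-b_j\|-\langle a,b_l\rangle\ge0\qquad\text{for all }b_j\in P_j .$$
Suppose the trajectory has successive velocities $v_0=-a^-,\dots,v_l=a^+$. For $a=a^+$, Cauchy–Schwarz bounds the left side below by $\sum_j\langle v_{j-1}-v_j,b_j\rangle=0$. Equality holds when the $b_j$ are the vertices.

So $a^+\in\mathcal K$. Being collision-free, $a^+$ is not parallel to the last vertex $b_l$. An arbitrarily small move on the sphere therefore increases $\langle a,b_l\rangle$ and leaves $\mathcal K$. Thus $a^+$ lies in the nowhere dense set $\partial\mathcal K$. There are only countably many sequences of planes, so by Baire's theorem we can choose parameters in (1) for which alternative 1 fails.

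For this choice no sequence as in Proposition 2 exists. The theorem follows, with $O_\pm$ small neighbourhoods of $a^\pm/\|a^\pm\|$. ∎

## 3. Kepler arcs

In this section $0<\Delta\le1/8$, $H\ge0$, and all constants are absolute. In Sections 3–5 primes are labels, not derivatives.

For a Kepler motion put $x_j=z^2$, $dt=\sqrt2|z|^2d\tau$ and $p=dz/d\tau$. Then
$$\dot x_j=\sqrt2\,p/\bar z,\qquad dp/d\tau=hz,\qquad |p|^2=1+h|z|^2 .$$
At an encounter we use the same root $z$ for both particles. Then $m_1p_1+m_2p_2$ and $|p_1-p_2|$ are conserved.

A *leg* is an arc from an encounter to infinity, with data $(k,\alpha)$. Its *outward momentum* is its momentum at $z$, reversed in sign if the leg is incoming. The outward momentum $p$ satisfies $p+kz\in\mathbb Re^{i\alpha}$. Therefore
$$p=e^{i\alpha}\big(\sigma\sqrt{1+k^2Y^2}-ikX\big),\qquad Y+iX=ze^{-i\alpha},\quad\sigma=\pm1.\tag{5}$$

Now consider consecutive encounters at $z^2$ and $z'^2$. Choose the roots so that particle 1 goes from $z$ to $z'$. Put $Q=-\sum m_jp_j$ at $z$ and $Q'=\sum m_jp_j$ at $z'$.

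Define $y\ge|y'|$ and unit vectors $\mathbf e=e^{i(\chi+\beta)}$, $\mathbf f=e^{i(\chi-\beta)}$, with $|\beta|\le\pi/2$, by
$$z+z'=(y+y')\mathbf e,\qquad z-z'=(y-y')\mathbf f.\tag{6}$$
The direction of a zero vector is chosen arbitrarily. With $h_j$ the energies between the two encounters, put
$$S(\xi)=\sqrt{1+H\xi^2/2},\quad S=S(y),\quad S'=S(y'),$$
$$\nu=h_1-h_2,\qquad w=\nu y^2/S^2,\qquad\zeta=y'/y .$$
Both $S(\xi)$ and $\xi/S(\xi)$ are nondecreasing for $\xi\ge 0$, so $|\zeta|^3\le|\zeta|^3S/S'\le\zeta^2$.

**Lemma 5.** *There are real $u_j$ and positive $u_j'$, with $u_j^2=1+h_jy^2$ and $u_j'^2=1+h_jy'^2$, for which the following hold. Put*
$$M=m_1u_1+m_2u_2,\quad d=u_1-u_2,\quad M'=m_1u_1'-m_2u_2',\quad d'=u_1'+u_2' .$$

*(a) $Q+Q'=(M-M')\mathbf e$ and $Q-Q'=(M+M')\mathbf f$. The momenta leaving $z$ satisfy*
$$-p_1=e^{i\chi}(u_1\cos\beta-iu_1'\sin\beta),\qquad -p_2=e^{i\chi}(u_2\cos\beta+iu_2'\sin\beta).$$

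*(b) $u_j\ge-\frac13$, $M\ge S/2$, and*
$$M+M'\ge\min\{\tfrac14,m_1(u_1+u_1')\}\ge0,\qquad M-M'\ge\min\{\tfrac14,m_2(u_2+u_2')\}\ge0 .$$

*(c) $y'$ and $-\nu$ have the same sign, and $|w|\asymp|\zeta|^3S/S'$. If $Hy^2\to0$ and $w\to0$, then $|\zeta|^3\sim\frac3{10}|d|$.*

**Proof.** Write either arc as $A\,\mathrm c(\tau)+B\,\mathrm s(\tau)$ for $|\tau|\le\tau_0$. Here $\mathrm c=\cosh\sqrt h\tau$, $\mathrm s=(\sinh\sqrt h\tau)/\sqrt h$, and $|B|^2=1+h|A|^2$. Its *real model* $\xi=|A|\mathrm c-|B|\mathrm s$ has the same energy and the same *duration* $\int|z|^2d\tau$. This is Lambert's reduction. The two arcs have equal durations.

At least one arc has $h\ge0$. Its model moves left inside $[-y,y]$ with speed at least 1, so the common duration is at most $\frac23y^3$.

If an arc has $h=-\kappa^2<0$, then $y\le1/\kappa$. Were $\kappa\tau_0\ge\pi/2$, its duration would be at least $\pi/(2\kappa^3)>\frac23y^3$. So $\mathrm c(\tau_0),\mathrm s(\tau_0)>0$ for both arcs.

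(a) The model of an arc from $z$ to $\pm z'$ goes from $y$ to $\pm y'$. Let $u,u'$ be the initial and final values of $-d\xi/d\tau$. Then $u'>0$ and $u+u'\ge0$. For an arc ending at $z'$, with initial and final momenta $p,p'$, we get
$$p'-p=(u-u')\mathbf e,\qquad -(p+p')=(u+u')\mathbf f.\tag{7}$$

Particle 2 cannot also end at $z'$. If it did and $h_1\neq h_2$, the model of larger energy would arrive strictly earlier. If it did and $h_1=h_2$, then (7) would give $p_1=p_2$.

So particle 2 ends at $-z'$. Referring its final momentum to the root $z'$, we obtain (7) with $u'$ replaced by $-u'$. This gives (a).

(b) If $u<0$, then $h<0$ and $|d^2\xi/d\tau^2|\le1/y$. The excursion beyond $y$ then has duration at least $2|u|y^3$, so $|u|\le\frac13$. The particle of larger energy has $u\ge S$, which gives $M\ge S/2$.

Next, $M+M'=m_1(u_1+u_1')+m_2(u_2-u_2')$. If $h_2\ge0$, the last term is nonnegative. If $h_2<0$, then $h_1>0$ and the sum is at least $2m_1-\frac43m_2\ge\frac14$. Exchanging indices gives the bound for $M-M'$.

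(c) The model of larger energy must travel farther, and equal energies force $y'=0$. This gives the sign.

Let $v_-(\xi)\le S(\xi)\le v_+(\xi)$ be the speeds of the two models at $\xi\in[0,y]$. Since $v_-(y)^2\ge0$, we have $|w|\le3$ and $v_+\asymp S(\xi)$. Equality of the durations reads
$$2\int_0^{|y'|}\frac{\xi^2d\xi}{v_+}=\int_{|y'|}^y\frac{|\nu|\xi^4d\xi}{v_-v_+(v_-+v_+)}+T_*,$$
where $T_*\ge0$ is the duration of any excursion beyond $y$.

Suppose $|w|>1$. If $|\zeta|\le\frac12$, the identity gives $\zeta^2y^3/S\gtrsim y^3/S$. So in any case $|\zeta|\asymp1$, as required.

Suppose $|w|\le1$. Then $v_-\ge S(\xi)/2$, so $T_*=0$ by (b), and
$$\int_0^{|y'|}\Big(\frac1{v_-}+\frac1{v_+}\Big)\xi^2d\xi=\int_0^y\frac{|\nu|\xi^4d\xi}{v_-v_+(v_-+v_+)} .$$
The two sides are comparable to $|y'|^3/S'$ and $|w|y^3/S$. If $Hy^2\to0$ and $w\to0$, all speeds tend to 1. Then $\frac23|\zeta|^3\sim|w|/10$ and $w\sim2d$. ∎

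Direct expansion gives the identities
$$M^2+m_1m_2d^2=4S^2,\qquad \nu y^2=d(M-\Delta d),\tag{8}$$
$$M'^2+m_1m_2d'^2=4S'^2,\qquad \nu y'^2=d'(M'-\Delta d').\tag{9}$$
When the $u_j$ are positive, we regard all these quantities as functions of $\nu$, with $H,y,y'$ fixed. Then
$$\begin{gathered}\partial_\nu M=\frac{m_1m_2y^2}4\Big(\frac1{u_1}-\frac1{u_2}\Big),\qquad\partial_\nu M'=\frac{m_1m_2y'^2}4\Big(\frac1{u'_1}+\frac1{u'_2}\Big),\\ \partial_\nu d=\frac{y^2}4\Big(\frac{m_2}{u_1}+\frac{m_1}{u_2}\Big).\end{gathered}\tag{10}$$

**Lemma 6.** *There is an absolute constant $K_0$ with the following property. Suppose a chain has incoming data with $|\sin(\alpha_2-\alpha_1)|\ge K_0\omega$.*

*(a) If it has a second encounter, then $\dot I>0$ there.*

*(b) If it also has outgoing data satisfying the same inequality, it has at most two encounters.*

*(c) If it tends to $0$ at a finite time $T$, it has no encounters, and both particles fall along rays.*

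**Proof.** (a) Apply Lemma 5 to the first two encounters. Suppose that at the second one
$$\frac{\dot I}{2\sqrt2}=\operatorname{Re}(\bar z'Q')=yM\sin^2\beta-y'M'\cos^2\beta\le0 .$$
If $\nu\ge0$, then $y'\le0<M'$. This forces $\sin\beta=y'=0$, so $z'=0$, which is impossible.

Hence $\nu<0<y'$ and $0\le M'\le2\Delta S'$. By (9), $|w|(\zeta S/S')^2\lesssim\Delta$. Lemma 5(c) gives $\zeta^3\lesssim|w|\lesssim(\zeta S/S')^3$. Therefore
$$|w|\lesssim\omega,\qquad\zeta\lesssim\Delta^{1/5},\qquad\sin^2\beta\le\zeta M'/M\lesssim\omega^2 .$$
So $z=ye^{i\chi}(1+O(\omega))$, and both momenta leaving $z$ are $-Se^{i\chi}(1+O(\omega))$. By the conservation laws, the arriving momenta have the same form.

The outward momenta of the incoming legs thus satisfy
$$p_j+k_jz=(S+k_jy)e^{i\chi}(1+O(\omega)).$$
Hence $\sin(\alpha_2-\alpha_1)=O(\omega)$, a contradiction for large $K_0$.

(b) By time reversal, $\dot I<0$ at the second to last encounter. Since $\dot I$ increases, that encounter precedes the second one.

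(c) By convexity $\dot I<0$ throughout, so there is at most one encounter. Both final arcs reach the origin and are therefore rectilinear.

Suppose there is an encounter. The particles leave it along the same ray with different velocities. A particle with $h_j\ge0$ that reaches the origin must fall directly. So equal energies would give equal velocities. If the energies differ, the particle of larger energy reaches the origin strictly first, and only once. Either way we have a contradiction. ∎

From now on $K\ge2K_0$.

## 4. Positive energy: proof of Proposition 3

Suppose such chains exist for a sequence $\Delta\to0$. Constants may depend on $K$, and we pass to subsequences freely. We have
$$\omega^2\ll\eta\ll\Delta\ll\omega,\qquad S\asymp1+|y|.$$
The incoming and outgoing values of $\nu$ are $\nu_-=3$ and $\nu_+=3+\eta$. A subscript on $M,M',d,d'$ means evaluation at the corresponding value of $\nu$.

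Since $\nu_+\neq\nu_-$, there is an encounter. By Lemma 6 there are at most two.

### 4.1 One encounter

Write $z=y+ib$, and use the functions above with $y'=y$. The four outward momenta satisfy $\sum mp=0$.

Each leg has $\operatorname{Im}(p+kz)=O(\omega(1+|z|))$, so $b=O(\omega S)$. Taking real parts in (5) gives
$$E:=\sum m\sigma\sqrt{1+k^2y^2}=O(\omega^2S).$$
The incoming legs contribute $\pm M_-$ or $\pm M'_-$ to $E$, and the outgoing legs contribute $\pm M_+$ or $\pm M'_+$. We have $M_\pm-M'_\pm\gtrsim S$ and $M'_\pm\ge2\Delta S$. The differences $M_+-M_-$ and $M'_+-M'_-$ are $O(\eta S)$.

Up to replacing $z$ by $-z$, only two patterns $(\sigma_1^-,\sigma_2^-,\sigma_1^+,\sigma_2^+)$ remain:

- $(+,+,-,-)$, with $E=M_--M_+$;
- $(-,+,+,-)$, with $E=M'_+-M'_-$.

In both cases (10) gives $E\ge0$, and $E\gtrsim\eta S$ if $|y|\gtrsim1$. Hence $y\to0$. Expanding (5) now gives
$$6b=\sum\sigma\alpha+o(\omega),\qquad E-\tfrac12\sum\sigma\alpha^2+b\sum k\alpha=o(\omega^2).$$
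For the first pattern, $b=o(\omega)$ and
$$E+\tfrac14(\varphi_+^2-\varphi_-^2)=o(\omega^2).$$
For the second, $6b=\varphi_--\varphi_++o(\omega)$ and $\sum k\alpha=-\frac12(\varphi_-+\varphi_+)+o(\omega)$, so
$$E+\tfrac1{12}(\varphi_+^2-\varphi_-^2)=o(\omega^2).$$
Both contradict (1).

### 4.2 Two encounters

Changing the signs of both roots reverses $\mathbf e$ and $\mathbf f$. Reversing time reverses only $\mathbf f$. So we may assume $\operatorname{Re}\mathbf e,\operatorname{Re}\mathbf f\ge0$.

Let $A$ label the data of the legs at $z$, and $B$ those at $z'$, so that $\{A,B\}=\{-,+\}$. The vectors $Q,Q'$ are the weighted sums of the outward momenta of these legs.

**Step 1: the chain is almost collinear.** By (5), $\operatorname{Im}(Q+3z)$ and $\operatorname{Im}(Q'+3z')$ are $O(\omega S)$. Adding and subtracting gives
$$\big(M-M'+3(y+y')\big)\operatorname{Im}\mathbf e=O(\omega S),\qquad\big(M+M'+3(y-y')\big)\operatorname{Im}\mathbf f=O(\omega S).\tag{11}$$
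The four numbers $M\pm M'$ and $y\pm y'$ are nonnegative. Hence
$$(z,z',Q,Q')=(y,y',M,-M')+O(\omega S).$$
By (5), $M=\sum m_j\sigma_ju_j(\nu_A)+o(S)$. Also $\sum m_ju_j^2=\sum m_ju_j(\nu_A)^2$. So the unordered pairs $\{u_j\}$ and $\{\sigma_ju_j(\nu_A)\}$ agree up to $o(S)$.

Since $u_j\ge-\frac13$, both signs at $z$ are $+$. Moreover $u_j\asymp S$ and $|\nu|y^2=3y^2+o(S^2)$. By Lemma 5(c), we may assume one of two regimes.

- **(I)** $y\gtrsim1$. Then $|\nu|\to3$ and $|y'|\asymp y\asymp S$.
- **(II)** $y\to0$. Then $w,\zeta\to0$ and $u_j,u_j'\to1$.

In both regimes $u_j'\asymp S$ and $M\pm M'\gtrsim S$. By (11) we may take $\chi,\beta=O(\omega)$.

The same comparison of unordered pairs at $z'$, applied to $\{-u_1',u_2'\}$, shows that the signs there are opposite. Write them as $(\sigma_1,\sigma_2)=(-\varsigma,\varsigma)$.

**Step 2: second-order matching.** Rotate the $z$-plane by $-\chi$ and write $\tilde\alpha=\alpha-\chi$. Then
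$$\begin{aligned}z&=y\cos\beta+iy'\sin\beta,& Q&=M\cos\beta-iM'\sin\beta,\\ z'&=y'\cos\beta+iy\sin\beta,& Q'&=-M'\cos\beta+iM\sin\beta .\end{aligned}$$
Real parts in (5) give
$$M=M_A+O(\omega^2S),\qquad M'=\varsigma M'_B+O(\omega^2S).\tag{12}$$

In regime (II) we need the next terms. Put $R=y^2+|\zeta|+\Delta$. Then $M=2+O(R)$ and $M'=O(R)$. At either end,
$$\tilde\alpha_1=-\varphi/2-\chi+O(\omega R),\qquad\tilde\alpha_2=\varphi/2-\chi+O(\omega R).$$
Formula (5) becomes
$$\operatorname{Im}p=\sigma\tilde\alpha-kX+O(\omega R),\qquad\operatorname{Re}p=\sigma(u-\tilde\alpha^2/2)+kX\tilde\alpha+O(\omega^2R).$$
At $z$ we have $u=u_j(\nu_A)$ and $X=-y\tilde\alpha+O(\omega R)$. At $z'$ we have $u=u_j'(\nu_B)$ and $X=y\beta+O(\omega R)$.

The imaginary parts of $Q$ and $Q'$ give, respectively,
$$\chi=-\tfrac14y\varphi_A+O(\omega R),\qquad\beta=\tfrac12\varsigma\varphi_B+O(\omega(y+R)).$$
The real part of $Q$ gives $M-\beta^2=M_A-\varphi_A^2/4+o(\omega^2)$. By (8),
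$$d_A^2-d^2=\varphi_B^2-\varphi_A^2+o(\omega^2).\tag{13}$$
The real part of $Q'$ gives
$$-M'=-\varsigma M_B'+\tfrac\varsigma2(\tilde\alpha_1^2-\tilde\alpha_2^2)+y\beta(2\tilde\alpha_1+\tilde\alpha_2)+O(\omega^2R).$$
Substituting $\chi$ and $\beta$, we obtain
$$\varsigma M'-M'_B=\tfrac14y\varphi_B(\varphi_A+\varphi_B)+O(\omega^2R).\tag{14}$$

**Step 3: $\varsigma=1$ is impossible.** In regime (I), (10) and the second equation of (12) give $\nu=\nu_B+O(\omega^2)$. The first equation then gives $\nu=\nu_A+O(\omega^2)$. This contradicts $\eta\gg\omega^2$.

In regime (II), (10) gives $M'-M'_B\sim(d-d_B)\zeta^2$.

Suppose $A=+$. By (13), $d^2\ge d_A^2+\omega^2/2\ge d_B^2+\omega^2/2$. Lemma 5(c) and (12) then give
$$\omega^2\lesssim|d|\,|d-d_B|\lesssim|\zeta|^3|d-d_B|\lesssim|\zeta|\omega^2,$$
which is impossible.

Suppose $A=-$. Then $d_B^2\ge d_A^2\ge d^2+\omega^2/2$. Since $d_B\asymp y^2$, we get $y^2\gtrsim\omega$ and $d_B-d\gtrsim\omega^2/y^2$. So (14) gives
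$$y+\zeta^2/y^2\lesssim y^2+|\zeta|+\Delta .$$
This is impossible, because $y^2+\Delta=o(y)$ and $|\zeta|\le\sqrt y\,(y+\zeta^2/y^2)$.

**Step 4: $\varsigma=-1$ is impossible.** By (9) and (12), $d'=d_B'+O(\omega^2S)$, and
$$-\nu y'^2=\nu_By'^2+(2+o(1))\Delta\,d_B'^2.\tag{15}$$
In particular $\nu<0$ and $d<0$.

In regime (I), (8) and (12) give $d=-d_A+O(\omega^2S)$, and hence
$$-\nu=\nu_A+2\Delta(d_A/y)^2+O(\omega^2).$$
We have $d_B'/|y'|\ge k_1^B+k_2^B\to3$ and $d_A/y\le k_1^A-k_2^A\to1$. Comparing with (15) gives $\nu_A-\nu_B\ge(16-o(1))\Delta$. This contradicts $\eta\ll\Delta$.

In regime (II), (15) gives $(|\nu|-\nu_A)y'^2\sim8\Delta$. By (8) and (12),
$$(|\nu|-\nu_A)y^2=M(|d|-d_A)+o(\Delta).$$
So $(|d|-d_A)\zeta^2\sim4\Delta$. By Lemma 5(c), eventually $\zeta^2\le\frac12|d|^{2/3}$. Therefore $(|d|-d_A)|d|^{2/3}\ge7\Delta$, and in particular $|d|\ge\omega$. Hence
$$d^2-d_A^2\ge(|d|-d_A)|d|\ge7\Delta\,\omega^{1/3}=7\omega^2 .$$
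This contradicts (13) and (1). Proposition 3 is proved. ∎

## 5. Zero energy: proof of Proposition 4

Again let $\Delta\to0$. In this section the constants in $O(\cdot)$ do not depend on $K$.

Put $D=\varphi_+-\varphi_-\ge0$. By (4), $D\sin\varphi_-\le\omega^2$ and $\sin\varphi_-\ge K\omega/2$. Thus
$$D\le2\omega/K,\qquad D\le4K^{-2}\sin\varphi_- .\tag{16}$$
The differences $\delta_j=\alpha_j^+-\alpha_j^-$ tend to zero and satisfy
$$m_1\delta_1+m_2\delta_2=-2\theta,\qquad m_2\delta_2-m_1\delta_1=m_1m_2D+2\Delta\theta.\tag{17}$$
Every outward momentum has the form $\pm e^{i\alpha}$. By Lemma 6 there are at most two encounters.

**No encounter.** A parabola has the same direction at both ends. So $\delta_1=\delta_2=0$, contradicting $\theta>0$.

**One encounter.** For some signs $\sigma,\sigma'$,
$$m_1e^{i\alpha_1^-}+\sigma m_2e^{i\alpha_2^-}=\pm\big(m_1e^{i\alpha_1^+}+\sigma'm_2e^{i\alpha_2^+}\big).$$
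Taking moduli gives $\sigma=\sigma'$ and $D=0$. Then $e^{i\theta}=\pm1$, which is false.

**Two encounters.** Now
$$Q=\pm\big(m_1e^{i\alpha_1^-}+\sigma m_2e^{i\alpha_2^-}\big),\qquad Q'=\pm\big(m_1e^{i\alpha_1^+}+\sigma'm_2e^{i\alpha_2^+}\big).$$
By Lemma 5, $|Q\pm Q'|=M\mp M'$.

Suppose $\sigma=\sigma'$. Then $Q'=\pm Q+o(1)$. So $M=|Q|+o(1)$, and one of $M\pm M'$ tends to zero. By Lemma 5(b), some $u_j$ lies in $[-\frac13,o(1)]$. The other equals $\sqrt{2-u_j^2}+o(1)$, so $1<M<1.5$. But $\varphi_-\le\pi/6$ forces $|Q|>1.9$ or $|Q|<0.6$, a contradiction.

Hence $\sigma=-\sigma'$. By Taylor expansion, the two numbers $\frac12|Q\pm Q'|$ are, in some order,
$$m_1+\tfrac\sigma2m_2\delta_2\sin\varphi_-\qquad\text{and}\qquad m_2-\tfrac\sigma2m_1\delta_1\sin\varphi_-,$$
up to $O(D^2+\theta^2)$. By (17),
$$|M-2|=\tfrac12(m_1m_2D+2\Delta\theta)\sin\varphi_-+O(D^2+\theta^2),\qquad M'=\pm2\Delta+O(\theta+D^2).\tag{18}$$

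Since $M\to2$, (8) gives $d,w\to0$ and $2-M\sim d^2/4$. By (10), $M'-2\Delta\sim d\zeta^2$. Lemma 5(c) therefore gives
$$2-M\sim c_*|M'-2\Delta|^{6/5},\qquad c_*=\tfrac14(10/3)^{4/5}\in(\tfrac12,1).\tag{19}$$

If the sign in (18) is $-$, then (19) gives $2-M\ge2\omega^2$. But (18) and (16) give
$$|M-2|\le\big(\tfrac12+O(K^{-2})+o(1)\big)\omega^2 .$$
This is a contradiction for large $K$.

If the sign is $+$, then (18) and (19) give
$$(D+\Delta\theta)\sin\varphi_-\le C(D^2+\theta^{6/5})$$
with $C$ absolute. For large $K$, (16) gives $CD\le\frac12\sin\varphi_-$. Also $\theta^{1/5}<\Delta^{9/5}=o(\Delta\sin\varphi_-)$. Since $\theta>0$, this is again a contradiction. ∎

## 6. Compactness: proof of Proposition 2

Now $K$ and $\Delta$ are fixed. We suppress the dependence of the convergent masses $m_j$ on $n$.

### 6.1 Passing through binary collisions

**Lemma 7.** *Let $x^n$ be entire solutions of $\ddot x=\mu_n\nabla U_{\epsilon_n}(x)$ whose states at time $0$ converge to a collision-free state.*

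*(a) Suppose $\mu_n=1$ and the limit energy is nonnegative. Then a subsequence converges to a chain on $[0,T)$, where either $T=\infty$ or the chain tends to $0$ at $T$.*

*(b) Suppose $\mu_n\to0$ and the limit position and velocity are linearly independent over $\mathbb R$. Then a subsequence converges to a billiard trajectory on $[0,\infty)$ with locally finitely many vertices.*

*The convergence is locally uniform, and is $C^1$ away from collisions.*

**Proof.** Away from collisions this is continuous dependence on initial data and parameters. In case (a), continuous dependence also holds through a collision of one light body with the heavy body, by Levi-Civita regularization.

At any other binary collision, let $\xi$ be the relative position of the pair. Let $\Xi$ be the position of the third body relative to the pair's centre of mass. Near the collision,
$$\ddot\xi=-\kappa_n\xi/|\xi|^3+O(|\xi|),\qquad\ddot\Xi=O(1),\qquad\kappa_n\to0^+ .$$
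The energy $E=\frac12|\dot\xi|^2-\kappa_n/|\xi|$ satisfies
$$|\dot E|\lesssim|\xi||\dot\xi|=\sqrt{2E|\xi|^2+2\kappa_n|\xi|},\qquad\frac{d^2}{dt^2}|\xi|^2\ge4E-O(|\xi|^2).$$
These relations persist through regularized collisions.

By uniqueness for the limit equation, the limit orbit arrives with nonzero relative velocity. So on a fixed short interval around the collision time, $E,|\xi|^2,\Xi,\dot\Xi$ are uniformly Lipschitz and $|\xi|^2$ is uniformly strictly convex. A subsequence therefore converges to a curve with a single collision in this interval. Across that collision $\dot\Xi$ and $|\dot\xi|$ are continuous, which is the required collision law. We repeat the argument and take a diagonal subsequence.

It remains to consider accumulation of collisions at a finite time. In (a), $I$ is convex, so it has a limit at that time. If the limit is not zero, the speeds at encounters are bounded. Then $|\ddot\xi|\le C|\xi|$ for a fixed time after each encounter. This bounds the time between encounters from below, so they cannot accumulate.

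In (b), $I$ is $C^1$ with constant second derivative, so it is a quadratic polynomial. By the independence assumption it has no zero. Consecutive vertices lie on different planes, and are therefore a definite distance apart. ∎

### 6.2 Following the incoming end

Translate time so that $\|x^n\|$ attains its minimum $\rho_n$ at $t=0$. We may assume $\rho_n\to\rho\in[0,\infty]$.

Take a narrow collision-free cone $\mathcal C$ about the ray through $a^-$. In it $\|\nabla U_{\epsilon_n}\|\lesssim\|x\|^{-2}$. For a large fixed $R_0$, let $t_n$ be the first time that $x^n$ reaches the boundary of $\mathcal C\cap\{\|x\|\ge R_0\}$. For $t\le t_n$,
$$\frac d{dt}\|x^n\|\le-\tfrac14\|a^-\|,\qquad\|\dot x^n+a_n^-\|\le C/\|x^n\| .\tag{20}$$
Indeed, the first inequality implies the second by integration, and for large $R_0$ the second strictly improves the first. Put $R_n=\|x^n(t_n)\|$.

**Suppose $R_n\to\infty$.** Then $x^n(t_n)\in\partial\mathcal C$, and Lemma 7(b) applies to $R_n^{-1}x^n(t_n+R_nt)$. By convexity, the minimum values of $I$ and the times at which they occur converge to those of the limit. Hence $\rho=\infty$, and $\rho_n^{-1}x^n(\rho_nt)$ converges to a billiard trajectory on $\mathbb R$. Near $-\infty$ it is a straight line with velocity $-a^-$.

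**Suppose $R_n$ is bounded.** By (20) and Lemma 7(a), a subsequence of $x^n(t_n+t)$ converges to a chain on $(-\infty,T)$ with incoming data $(k_j^-,\alpha_j^-)$.

If $T=\infty$, then $0<\rho<\infty$ and the $t_n$ converge. So $x^n$ itself converges to a chain on $\mathbb R$ with these incoming data.

If $T<\infty$, then $\rho=0$. We may assume
$$2\epsilon_n\log(1/\rho_n)\to L\in[0,\infty].$$

**Lemma 8.** *In this last case, a subsequence of $\rho_n^{-1}x^n(\rho_n^{3/2}t)$ converges to a chain on $\mathbb R$. Its incoming data $(0,\alpha_j)$ satisfy*
$$m_1\alpha_1+m_2\alpha_2=m_1\alpha_1^-+m_2\alpha_2^-,\qquad\alpha_2-\alpha_1=\Phi_L(\varphi_-).$$

Assume this for now. The three cases are distinguished by $\rho$, and in each case the final rescaling depends only on $\rho_n$. Apply the same argument to the outgoing end, with time reversed, along a further subsequence. It describes the other end of the same limit curve, with the same $L$. This proves Proposition 2.

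### 6.3 Near triple collision: proof of Lemma 8

**Coordinates.** Write $x=\varrho s$ with $\varrho=\|x\|$ and
$$s=\big(m_1^{-1/2}\cos\gamma\,e^{i\vartheta_1},\ m_2^{-1/2}\sin\gamma\,e^{i\vartheta_2}\big),\qquad\psi=\vartheta_2-\vartheta_1 .$$
Put $dt=\varrho^{3/2}d\tau$. Primes now denote $\tau$-derivatives. The function $g=\varrho'/\varrho=\frac12\dot II^{-1/4}$ is, up to a constant factor, the monotone function used in [3]. It satisfies
$$\tfrac12g^2+\tfrac12\|s'\|^2=U_\epsilon(s)+\varrho H,\qquad g'=\tfrac12\|s'\|^2+\varrho H\ge0.\tag{21}$$
With $\ell_1=\cos^2\gamma\,\vartheta_1'$ and $\ell_2=\sin^2\gamma\,\vartheta_2'$, the remaining equations are
$$\begin{gathered}\gamma''=-\tfrac g2\gamma'+\partial_\gamma U_\epsilon+O(\ell_1^2+\ell_2^2),\\ \ell_1'=-\tfrac g2\ell_1-\partial_\psi U_\epsilon,\qquad\ell_2'=-\tfrac g2\ell_2+\partial_\psi U_\epsilon .\end{gathered}\tag{22}$$

The function $U_0(s)=m_1^{3/2}/\cos\gamma+m_2^{3/2}/\sin\gamma$ is strictly convex in $\gamma$. It has a nondegenerate minimum $2\sqrt2$ at the angle $\gamma_*$ with $\cos^2\gamma_*=m_1/2$, that is, where $|x_1|=|x_2|$.

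On a neighbourhood of the rectangle
$$\mathcal R=\{|\gamma-\gamma_*|\le\tfrac1{10},\ \varphi_-\le\psi\le\pi/2\}$$
we have $U_\epsilon=U_0+\epsilon V_\epsilon$, with $V_\epsilon$ smooth in $(\epsilon,\gamma,\psi)$. Expanding $U_\epsilon$ in $\epsilon$ gives
$$\partial_\psi V_0(\gamma_*,\psi)=\sqrt2\,m_1m_2F(\psi).$$
The implicit function theorem, applied to $(\partial_\gamma U_\epsilon,\partial_\psi V_\epsilon)$, gives a critical point $(\gamma_\epsilon,\psi_\epsilon)=(\gamma_*,\pi/3)+O(\epsilon)$ of $U_\epsilon$.

Put $f(\psi)=\partial_\psi V_\epsilon(\gamma_\epsilon,\psi)$. Then $f(\psi)/(\psi-\psi_\epsilon)\asymp1$, and $f\to\sqrt2m_1m_2F$ uniformly.

**Confinement.** Fix a small $\lambda>0$. Constants below are independent of $\lambda$ and $n$.

By Lemma 6(c), the limit chain consists of two radial falls that end simultaneously. Along it $\gamma\to\gamma_*$ and $s'\to0$. Choose a time after which $\varrho$, $\|s'\|$ and $|\gamma-\gamma_*|$ remain below $\lambda^2/2$ on this chain.

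For large $n$, at the corresponding time $\tau_0$ on $x^n$, these three quantities are below $\lambda^2$. So are $\epsilon=\epsilon_n$ and $|\vartheta_j-2\alpha_j^-|$.

Let $\tau_1$ be the first later time at which $\|s'\|=\lambda$, or $g=0$, or $(\gamma,\psi)\in\partial\mathcal R$. It is finite because $g=0$ at $t=0$. On $[\tau_0,\tau_1]$ both $\varrho$ and $|g|$ decrease. So (21) gives $U_0\le2\sqrt2+O(\lambda^2)$, and therefore
$$\gamma=\gamma_*+O(\lambda),\qquad g=-2b+O(\lambda),\qquad b=2^{1/4}.\tag{23}$$

**Integral estimates.** We need bounds independent of the length of $[\tau_0,\tau_1]$. All integrals below are over this interval.

By (22), $Z=(\gamma-\gamma_\epsilon,\gamma',\ell_1,\ell_2)$ satisfies
$$Z'=\mathsf AZ+O(\lambda|Z|+\epsilon|f(\psi)|).$$
The constant matrix $\mathsf A$ has eigenvalues $b,b$ and the two roots of $\mu^2-b\mu-\partial_\gamma^2U_0(\gamma_*)$. It is therefore hyperbolic.

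Integrate the stable component forward from $\tau_0$ and the unstable components backward from $\tau_1$. Since $Z=O(\lambda)$ at both ends, absorbing the term $\lambda\int|Z|$ gives
$$\int|Z|\lesssim\lambda+\epsilon\int|f(\psi)|.\tag{24}$$

Put $\tilde\vartheta_j=\vartheta_j-2\ell_j/(bm_j)$ and $\tilde\psi=\tilde\vartheta_2-\tilde\vartheta_1$. By (22) and (23),
$$(m_1\tilde\vartheta_1+m_2\tilde\vartheta_2)'=O(\lambda|Z|),\qquad\tilde\psi'=-\frac{4\epsilon}{bm_1m_2}f(\tilde\psi)+O(\lambda|Z|).\tag{25}$$
Multiply the second equation by the sign of $\tilde\psi-\psi_\epsilon$ and integrate. Using $f(\psi)-f(\tilde\psi)=O(|Z|)$, we get
$$\epsilon\int|f(\psi)|\lesssim1+\lambda\int|Z| .$$
For small $\lambda$, this and (24) show that $\int|Z|$ and $\epsilon\int|f(\psi)|$ are $O(1)$.

**The drift.** By (25), $m_1\vartheta_1+m_2\vartheta_2$ changes by only $O(\lambda)$ on the whole interval. Put $\Lambda(\tau)=2\epsilon\log(\varrho(\tau_0)/\varrho(\tau))$, so that $\Lambda'=\epsilon(4b+O(\lambda))$. Then (25) becomes
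$$\tilde\psi'=-\big(F(\tilde\psi)+o(1)\big)\Lambda'+\mathcal E,\qquad\int|\mathcal E|=O(\lambda),$$
where $o(1)$ is uniform as $n\to\infty$.

The derivative of $F$ has a positive lower bound on the relevant interval. Comparison with (3) therefore gives, uniformly on $[\tau_0,\tau_1]$,
$$\psi(\tau)=2\Phi_{\Lambda(\tau)}(\varphi_-)+O(\lambda)+o(1).\tag{26}$$
By (23) and (26), neither $g=0$ nor $\partial\mathcal R$ is reached. Hence $\|s'(\tau_1)\|=\lambda$.

**Rescaling.** Put $r_n=\varrho(\tau_1)$. The radial limit chain has $\|s'\|<\lambda^2$ all the way to collision, so $r_n\to0$ and $\tau_1-\tau_0\to\infty$. The solutions
$$r_n^{-1}x^n\big(t(\tau_1)+r_n^{3/2}t\big)$$
have energies tending to zero. A subsequence of their initial states converges to a collision-free state.

The backward orbit of that state for $\epsilon=0$ remains in $\mathcal R$ and satisfies (23). So it has no encounters, and both particles escape. Their energies are nonnegative with weighted sum zero, so both vanish. By (22) with $\epsilon=0$, the $\ell_j$ decay exponentially in backward $\tau$-time. The asymptotic angles are therefore within $O(\lambda)$ of $\lim_n\vartheta_j(\tau_1)$.

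Continue forward by Lemma 7(a). For small $\lambda$, (26) shows that Lemma 6 applies. If the chain ended in triple collision, it would consist of two simultaneous radial parabolic falls. Then $s'\equiv0$, contradicting $\|s'(\tau_1)\|=\lambda$. So the chain is defined on $\mathbb R$.

Since $\ddot I\gtrsim I^{-1/2}$, its moment of inertia attains a positive minimum. Thus $\rho_n/r_n$ has a positive limit, and $\rho_n^{-1}x^n(\rho_n^{3/2}t)$ converges to a chain on $\mathbb R$. Moreover,
$$\Lambda(\tau_1)=2\epsilon_n\log(1/\rho_n)+o(1)\to L .$$
So the incoming data of this chain satisfy the two equations of Lemma 8 up to $O(\lambda)$.

Finally, repeat the argument along this subsequence with any smaller $\lambda$. The limit of $\rho_n^{-1}x^n(\rho_n^{3/2}t)$ is unchanged, so the equations hold exactly. This proves Lemma 8 and completes the proof of Theorem 1. ∎
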